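# Equivariant maps between representation spheres: height one is asymptotically the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ and all representations $V,W$, we determine the asymptotic rate at which $G$-maps $S(mV)\to S(nW)$ exist. The K-theory obstruction is the only one. This computes the Borsuk–Ulam constant of every finite group, which is zero for all nonabelian $p$-groups. For odd $p$ we also determine the level of every mod $p$ lens space, and we solve Dranishnikov's Essential Lens Sequence Problem.

## 1. Introduction

Let $G$ be a finite group, and let $S(V)$ be the unit sphere of an orthogonal representation $V$. The Borsuk–Ulam problem asks when there is a $G$-map $S(V)\to S(W)$.

For $G\ne1$, Bartsch's *Borsuk–Ulam function* $b_G(n)$ is the least $\dim W$ for which such a map exists with $\dim V\ge n$ and $V^G=W^G=0$. Taking joins shows that $b_G$ is subadditive. Hence the *Borsuk–Ulam constant* $a_G=\lim b_G(n)/n$ exists. It is the best constant in the inequality $\dim W\ge a_G\dim V$.

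Let $L$ be the standard character of $C_{p^k}$, and write $L^m(r)=S^{2m-1}/C_r$. The *level* $v_{p,k}(m)$ is the least $n$ for which there is a $C_p$-map $L^m(p^{k-1})\to S^{2n-1}$. Equivalently, there is a $C_{p^k}$-map $S(mL)\to S(nL^{p^{k-1}})$.

### Previous results

* Divisibility of K-theory Euler classes is a classical necessary condition [V, B1]. The general sufficient condition of [BMS] requires $\dim V^H\le\dim W^H$ for all $H$, so it cannot lower dimension.
* Bartsch [B2] proved that $b_G$ is unbounded exactly when $G$ is a $p$-group. Nagasaki [N1] proved that $a_G=1$ exactly when $G$ is elementary abelian. He constructed further dimension-lowering maps in [N2].
* Stolz [St] determined the level of real projective spaces. For odd $p$, Meyer [Me] computed $v_{p,2}(m)$ when $m\equiv2\pmod p$. Other residues were known to within one.
* Vick [V] and Bartsch [B1] proved the lower bound, and Crabb [C] the upper bound, in
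$$\lceil (m-1)/p^{k-1}\rceil+1\le v_{p,k}(m)\le\lceil m/p^{k-1}\rceil+2(k-1).$$
See also [Me, Theorem 5.5]. These results give $a_G=p^{1-k}$ for $G=C_{p^k}$.

To my knowledge, $a_G$ was unknown for every $p$-group that is neither cyclic nor elementary abelian.

### New results

For $K\le G$ and $g\in N_G(K)$, put
$$d_V(K,g)=\det(1-g\mid V^K).$$
This is an algebraic integer, equal to $1$ if $V^K=0$. Consider the following condition.

**(D)** For all $K$ and $g$, $d_V(K,g)$ divides $d_W(K,g)$ in the ring of algebraic integers.

Taking $g=1$ shows that (D) forces $W^K\neq0$ whenever $V^K\ne0$.

**Theorem A.** *Let $V,W$ be representations of a finite group $G$. Then (D) holds if and only if, for every $\epsilon>0$ and all sufficiently large $m$, there is a $G$-map*
$$S(mV)\to S(\lceil(1+\epsilon)m\rceil W).$$
*Consequently, if $\ell(m)$ is the least $n$ admitting a $G$-map $S(mV)\to S(nW)$, then*
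$$\lim_{m\to\infty}\ell(m)/m=\inf\{\,b/a:\ a,b\ge1,\ d_V(K,g)^a\text{ divides }d_W(K,g)^b\text{ for all }K,g\,\}.$$

The right side is computed by comparing finitely many $p$-adic valuations.

**Theorem B.** *If $G$ is not an abelian $p$-group for any prime $p$, then $a_G=0$. If $G\neq 1$ is an abelian $p$-group of rank $r$ and exponent $p^k$, then*
$$\frac1{a_G}=1+(1-p^{-r})\sum_{j=1}^{k-1}\#\{g\in G:g^{p^j}=1\}.$$

Thus the Borsuk–Ulam function of a nonabelian $p$-group is unbounded but sublinear. For $G=C_{p^2}\times C_p^{\,r-1}$ we get $a_G=p^{-r}$.

**Theorem C.** *Let $p$ be an odd prime and $m,k\ge2$.*

1. $v_{p,2}(m)=\lceil m/p\rceil+1$.
2. $\lceil m/p^{k-1}\rceil+1\le v_{p,k}(m)\le\lceil m/p^{k-1}\rceil+2$.
3. *For $n_i=p^i+i+3$ there is an infinite sequence*
$$L^{n_0}(p)\leftarrow L^{n_1}(p^2)\leftarrow L^{n_2}(p^3)\leftarrow\cdots$$
*in which every map is surjective on $\pi_1$ and lifts to a nullhomotopic map of spheres.*

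The Essential Lens Sequence Problem [Dr, §3] asks for a sequence of $\pi_1$-surjective maps between lens spaces $L^{n_i}(p^{k_i})$, with $k_i\to\infty$ and $n_i>p^{k_i-k_0}$, whose long composites are nullhomotopic on covering spheres. Part 3 answers it affirmatively. Part 1 shows that the $\epsilon$ in Theorem A cannot be removed: take $V=pL$ and $W=L^p$. We do not decide between the two values in part 2 when $k\ge3$.

### Method

Our argument has parallels in Huang's computation of the $C_p$-equivariant $K(1)$-local sphere [H]. He rewrites the representation-graded homotopy of a Borel spectrum as the cohomology of Thom spectra over $BC_p$. There, multiplication by Euler classes is controlled by Adams eigenvalues and $p$-adic valuations. He also reads spectral sequence information as $\lambda$-divisibility in filtered spectra.

We study Euler classes for all subquotients of $G$. At height one their valuations give (D) and the lower bound in Theorem C. Section 3 shows that the same valuations control divisibility in Borel $MU$-theory. A filtered-spectrum lemma in Section 4 converts divisibility into high Adams filtration, and the nilpotence theorem then gives the maps.

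## 2. Euler classes and necessity

Complexification doubles a real representation and turns its real determinants into complex ones. For a complex representation, the real determinant of $1-g$ is a unit times the square of the complex one. So **we may assume that all representations are complex, and use complex determinants.**

**Lemma 2.1.** *Let $C$ be a finite cyclic group, and suppose there is a $C$-map $S(V)\to S(W)$. Then some virtual character $f$ satisfies*
$$\det(1-g\mid W)=f(g)\det(1-g\mid V)\qquad(g\in C).$$
*If $\dim V\neq\dim W$, it can be chosen with $f(1)=0$.*

*Proof.* Suspension gives a map $S^V\to S^W$ under $S^0$. It pulls the equivariant K-theory Thom class of $W$ back to $f$ times that of $V$, for some $f\in R(C)$. Restricting to $S^0$ gives the formula. Nonequivariantly the pullback is multiplication by $f(1)$, and it commutes with the Adams operation $\psi^2$. The eigenvalues of $\psi^2$ are $2^{\dim V}$ and $2^{\dim W}$, so $f(1)=0$ if these differ. ∎

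Apply this to the action of $\langle g\rangle$ on $K$-fixed points. A $G$-map $S(mV)\to S(nW)$ forces
$$d_V(K,g)^m\mid d_W(K,g)^n.\tag{2.1}$$
Taking valuations and letting $n/m\to1$ proves that (D) is necessary in Theorem A.

For sufficiency we work in genuine $G$-spectra. Ordinary spectra, including $MU$, are regarded as $G$-spectra by inflation. Let $a_W:\mathbb S\to S^W$ be the inclusion of the origin, and define
$$\gamma(V,W):\ S(V)_+\wedge S^{-W}\longrightarrow S^{-W}\xrightarrow{a_W}\mathbb S .$$
The cofibre sequence $S(V)_+\to\mathbb S\to S^V$ shows that $\gamma(V,W)$ is null exactly when $a_W$ factors through $a_V$. We also have *monotonicity*: if $V'\subseteq V$ and $W\subseteq W'$, then $\gamma(V',W')$ factors through $\gamma(V,W)$.

## 3. Borel cobordism of abelian groups

Write $e(V)\in MU^*(BA)$ for the Euler class of a representation of $A$.

**Proposition 3.1.** *Let $A$ be finite abelian, and let $V,W$ be $A$-representations satisfying (D). There is an integer $c$ such that $e(V)^m$ divides $e(W)^{m+c}$ for all $m$.*

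*Proof.* Let $R=\bigoplus_iMU^{2i}(BA)$, $v=e(V)$ and $w=e(W)$. Every homogeneous element of $R$ is a power series over $MU^*$ in Euler classes of characters [L]. Since characters of subgroups extend, restriction to any subgroup is surjective.

We prove by induction on $|A|$ that $P(w,v)=0$ for some homogeneous polynomial $P\in R[X,Y]$ that is monic in $X$. This suffices. Indeed, if $\deg P=c+1$ and $I=(v,w)$, then $I^{c+1}=vI^c$, so $w^{m+c}\in v^mI^c$.

If $W^A\ne0$, then $w=0$. We may therefore assume $W^A=0$, and then $V^A=0$ by (D). If $A=1$ this gives $v=w=1$. Assume $A\neq1$, and put
$$\Delta=\prod_{1\ne\chi\in\widehat A}e(\chi).$$

*Step 1: some homogeneous monic $P_0$ satisfies $P_0(w,v)\in\Delta R$.*

Fix $\chi\ne1$. By induction and surjectivity of restriction, there is a homogeneous monic $P_\chi$ such that $P_\chi(w,v)$ restricts to zero on $\ker\chi$. The space $S(\chi)_{hA}$ fibres over a circle with fibre $B\ker\chi$, so it is covered by two open sets equivalent to that fibre. Hence $P_\chi(w,v)^2$ vanishes on $S(\chi)_{hA}$. By the Gysin sequence it is divisible by $e(\chi)$. Take $P_0=\prod_{\chi\neq1}P_\chi^2$.

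Let $\bar R$ be the image of $R$ in $R[\Delta^{-1}]$. It remains to prove
$$v^t\mid w^t\text{ in }\bar R\text{ for some }t\ge1.\tag{3.1}$$
For then $\Delta^b(w^t-yv^t)=0$ for some $b$ and $y$, and $P=P_0^{\,b}\cdot(X^t-yY^t)$ works.

Suppose $A$ has characters $\chi,\chi'$ of distinct prime orders $p,q$. Then $e(\chi)e(\chi')$ is pulled back from $\widetilde{MU}{}^*(BC_p\wedge BC_q)=0$. So $\Delta=0$, and (3.1) is trivial. We may therefore assume that $A$ is a $p$-group.

*Step 2: for each character $\psi\ne1$,*
$$\prod_{\chi^p=\psi}e(\chi)\ \text{ divides }\ e(\psi)\ \text{ in }\bar R.\tag{3.2}$$

Let $x_i=e(\chi_i)$, $1\le i\le l$, be the factors. We may assume $l\ge1$. Divide the $p$-series successively by $X-X_1,\dots,X-X_l$ in $MU^*[[X,X_1,\dots,X_l]]$, and substitute $X_i=x_i$. This gives
$$[p](X)=r(X)+u(X)\prod_i(X-x_i),\qquad\deg r<l .$$
Thus $r(x_i)=e(\psi)$ for all $i$. For $i\neq j$, the element $x_i-x_j$ divides the formal difference $e(\chi_i\chi_j^{-1})$, so it is invertible in $R[\Delta^{-1}]$. By Vandermonde's determinant, $r$ is the constant polynomial $e(\psi)$ over $\bar R$. Setting $X=0$ proves (3.2).

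*Step 3: proof of (3.1).*

For a nontrivial cyclic subgroup $Z\le\widehat A$, let $x_Z$ be the product of $e(\chi)$ over all generators $\chi$ of $Z$. Multiplying (3.2) over the generators of $Z$ gives
$$y_Z:=x_Z\Big/\prod_{(Z')^p=Z}x_{Z'}\ \in\bar R,$$
where $Z'$ runs over cyclic subgroups.

Let $t=\varphi(|A|)$, with $\varphi$ Euler's function. Let $\mu_V(Z)$ be $t/\varphi(|Z|)$ times the number of characters in $V$ that generate $Z$, counted with multiplicity. Euler classes of generators of the same $Z$ divide one another. So, up to a unit of $\bar R$, we have $v^t=\prod_Zx_Z^{\mu_V(Z)}$, and similarly for $w^t$. Put
$$h(Z)=\sum_{1\ne Z'\le Z}\bigl(\mu_W(Z')-\mu_V(Z')\bigr),\qquad h(1)=0.$$

Let $K$ be the common kernel of $Z$, and let $g$ generate $A/K$. Write $\nu_p$ for a valuation with $\nu_p(p)=1$. For $1\neq\chi\in Z$,
$$\nu_p(1-\chi(g))=1/\varphi(\operatorname{ord}\chi).\tag{3.3}$$
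Hence $h(Z)=t\,\nu_p\bigl(d_W(K,g)/d_V(K,g)\bigr)$, which is nonnegative by (D). Therefore, up to a unit of $\bar R$,
$$w^t/v^t=\prod_Zx_Z^{\,h(Z)-h(Z^p)}=\prod_Zy_Z^{\,h(Z)}\in\bar R.\qquad∎$$

## 4. From divisibility to filtration

Call a map $u$ of $G$-spectra *$M$-null* if $u\wedge M$ is nullhomotopic.

**Lemma 4.1.** *Suppose $\gamma(V,W)$ is $M$-null. For all $s,t\ge1$, the map $\gamma(tV,(t+s-1)W)$ is a composite of $s$ maps, each of which is $M$-null.*

*Proof.* We use filtered $G$-spectra $\cdots\to F_1\to F_0\to F_{-1}\to\cdots$ with the Day convolution product. For $u:X\to Y$, let $[u]$ be the filtered object
$$\cdots\to0\to X\xrightarrow{u}Y=Y=\cdots$$
with $X$ in degree $1$. Put $N=t+s-1$. For $0\le j\le N$,
$$([u]^{\otimes N})_j=\operatorname*{hocolim}_{J\subseteq\{1,\dots,N\},\ |J|\ge j}X^{\wedge J}\wedge Y^{\wedge J^c},$$
where subsets are ordered by reverse inclusion.

Now take $X=S(V)_+\wedge S^{-W}$, $\gamma=\gamma(V,W)$ and $F=[\gamma]^{\otimes N}$. The lemma follows from two claims.

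*Claim 1: the maps $F_{j+1}\to F_j$ are $M$-null for $j\ge0$.*

The hypothesis gives $[\gamma]\wedge M\simeq(\mathbf 1\oplus X')\wedge M$. Here $\mathbf 1$ is the filtered unit, and $X'$ is $X$ concentrated in degree $1$. Applying this to one tensor factor at a time gives
$$F\wedge M\simeq(\mathbf 1\oplus X')^{\otimes N}\wedge M\simeq(\mathbf 1\wedge M)\oplus(X'\otimes F')$$
for some filtered object $F'$. The first summand vanishes in positive degrees. The structure maps of a filtered object are obtained by tensoring it with the shift map $\lambda$ of the unit. The map $\lambda\otimes X'$ is null, since its source is concentrated in degree $0$ and its target vanishes in degrees $\le0$. So $\lambda\otimes X'\otimes F'$ is null, which proves the claim.

*Claim 2: $\gamma(tV,NW)$ factors through $F_s\to F_0=\mathbb S$.*

Let $\pi:X\to S^{-W}$ be the projection. The identity of $X$ and $a_W$ define a map $[\pi]\to[\gamma]$, and hence a map $[\pi]^{\otimes N}\to F$. In degree $0$ the latter is $a_{NW}$.

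Let $O_s\subseteq V^N$ be the set of tuples with at least $s$ nonzero entries. It is the union of the invariant open sets
$$O_J=\{(v_i):v_i\ne0\text{ for all }i\in J\},\qquad|J|\ge s.$$
These satisfy $O_J\cap O_{J'}=O_{J\cup J'}$, so $O_s$ is their homotopy colimit, on every fixed point set. The inclusion $V\setminus0\to V$ is a model for $S(V)\to *$. It follows that $([\pi]^{\otimes N})_s\simeq (O_s)_+\wedge S^{-NW}$, and that its map to degree $0$ is the projection.

It now suffices to give a $G$-map $S(tV)\to O_s$. We use Reed–Solomon encoding:
$$(v_0,\dots,v_{t-1})\longmapsto\Bigl(\ \sum_{j=0}^{t-1}i^jv_j\Bigr)_{i=1,\dots,N}.$$
A nonzero polynomial of degree less than $t$ has at most $t-1$ zeros. So at least $N-t+1=s$ entries are nonzero. ∎

Fix $V,W$, and write $\gamma_{m,n}=\gamma(mV,nW)$. Call a $G$-spectrum $M$ *good* if for every $\epsilon>0$ there are $m,n\geq1$ with $n\le(1+\epsilon)m$ such that $\gamma_{m,n}$ is $M$-null.

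Lemma 4.1 with $s=1$ shows that $\gamma_{tm,tn}$ is then $M$-null for all $t$. By monotonicity, if $M$ is good and $\epsilon>0$, then $\gamma_{m,\lceil(1+\epsilon)m\rceil}$ is $M$-null for all large $m$.

**Corollary 4.2.** *The good $G$-spectra form a thick subcategory.*

*Proof.* Closure under shifts and retracts is clear. Closure under finite sums follows from the preceding remark.

Let $M'\to M\to M''$ be a cofibre sequence with $M'$ and $M''$ good. If $u$ is $M''$-null and $u'$ is $M'$-null, then $u'u$ is $M$-null, because $u\wedge M$ lifts to the $M'$-term. Choose $\gamma_{m,n}$ that is $(M'\oplus M'')$-null, with $n/m\le1+\epsilon/2$. Lemma 4.1 with $s=2$ shows that $\gamma_{tm,(t+1)n}$ is $M$-null. Take $t$ large. ∎

## 5. The stable theorem

In this section $V$ and $W$ satisfy (D).

**Proposition 5.1.** *$MU$ is good.*

*Proof.* For $K\trianglelefteq H\le G$, let $\widetilde E\mathcal F[K]$ be the $H$-space whose $H'$-fixed points are $S^0$ if $H'\supseteq K$, and contractible otherwise. Put
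$$M(H,K)=G_+\wedge_H\bigl(\widetilde E\mathcal F[K]\wedge E(H/K)_+\wedge MU\bigr).$$

First suppose that $A=H/K$ is abelian. After restriction to $H$ and smashing with $\widetilde E\mathcal F[K]$, the map $\gamma_{m,n}$ agrees with the inflation of the $A$-map $\gamma'=\gamma(mV^K,nW^K)$. The spectrum $EA_+\wedge MU$ is a module over the Borel spectrum $b(MU)=F(EA_+,MU)$. So $\gamma_{m,n}$ is $M(H,K)$-null provided that $\gamma'$ composes to zero with the unit $\mathbb S\to b(MU)$.

That composite is a class in the $MU$-cohomology of the Thom spectrum of $-nW^K$ over $S(mV^K)_{hA}$. The Thom isomorphism identifies it with the restriction of $e(W^K)^n$. It therefore vanishes when $e(V^K)^m$ divides $e(W^K)^n$. The $A$-representations $V^K,W^K$ satisfy (D), so Proposition 3.1 shows that $M(H,K)$ is good.

Next let $Q=H/K$ be arbitrary. We use the flag manifold argument of Quillen, as in [MNN]. Let $\mathrm{Fl}$ be the flag manifold of a faithful unitary representation of $Q$. It is a finite $Q$-complex with abelian isotropy groups. By the projective bundle theorem, $EQ_+\wedge MU$ is a retract of $D(\mathrm{Fl}_+)\wedge EQ_+\wedge MU$. Hence it lies in the thick subcategory generated by the spectra $Q_+\wedge_AEA_+\wedge MU$ with $A\le Q$ abelian. Inflate to $H$, smash with $\widetilde E\mathcal F[K]$, and induce to $G$. By Corollary 4.2, every $M(H,K)$ is good.

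Finally, choose a chain of families of subgroups, from the empty family to the family of all subgroups, adding one conjugacy class at each step. Isotropy separation [LMS, Ch. V] gives a finite filtration of $MU$ with quotients $M(N_GK,K)$. So $MU$ is good. ∎

We use the following form of the Devinatz–Hopkins–Smith nilpotence theorem, due to Hopkins and Smith; see [Ma, Theorem 3.30 and the preceding discussion].

> For each prime $p$ there is a function $f_p(d)=o(d)$ with the following property. If $Y$ is a connective $p$-local spectrum and $i\le d$, then every element of $\pi_iY$ of Adams–Novikov filtration at least $f_p(d)$ is zero.

The fibre of $\mathbb S_{(p)}\to BP$ is $(2p-3)$-connective, so we may take $1\le f_p(d)\le 1+d/(2p-3)$. Thus $f=\sup_pf_p$ is also $o(d)$, and it has the same property for all connective spectra.

**Proposition 5.2.** *$\mathbb S$ is good.*

*Proof.* Choose an $MU$-null $\gamma_{m,n}$ with $n/m\le1+\epsilon/2$. For $t\ge1$, put $d=tm\dim_{\mathbb R}V$ and $s=f(d)$. By Lemma 4.1, the map
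$$\gamma=\gamma_{tm,(t+s-1)n}:X\to\mathbb S$$
is a composite of $s$ maps that are $MU$-null.

Since $X$ is finite, the functor $F(X,-)^G$ commutes with smashing by ordinary spectra. It therefore preserves $MU$-null maps. So $\gamma$, as an element of $\pi_0$ of
$$F(X,\mathbb S)^G=F\bigl(S(tmV)_+,S^{(t+s-1)nW}\bigr)^G,$$
has Adams–Novikov filtration at least $s$. This spectrum is $(-d)$-connective, because $S(tmV)$ has dimension less than $d$ and fixed points of suspension spectra are connective. Hence $\gamma=0$.

Since $s=o(t)$, we have $(t+s-1)n\le(1+\epsilon)tm$ for large $t$. ∎

## 6. Destabilization and the proof of Theorem A

The next argument is an equivariant Freudenthal argument, in the spirit of [KW]. A fixed auxiliary join creates the required gaps in connectivity.

**Proposition 6.1.** *Suppose that $\gamma(V,W)$ is null, and that $V^H\ne0$ implies $W^H\ne0$ for all $H$. Then there is a $c$ such that $G$-maps $S(tV)\to S((t+c)W)$ exist for all $t$.*

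*Proof.* We may assume $W\neq0$. Let $\mathcal F=\{H:W^H\ne0\}$ and $b=\dim_{\mathbb R}V+4$. Let $Y$ be the join of $b$ copies of $G/J$ for each $J\in\mathcal F$. Each $G/J$ maps to $S(W)$, so there is a $G$-map $Y\to S(cW)$ with $c=b|\mathcal F|$.

For $H\in\mathcal F$, let $r(H)\ge1$ be the number of $J\in\mathcal F$ with $(G/J)^H\ne\emptyset$. Then $Y^H$ is a join of $br(H)$ nonempty finite sets. It has dimension $br(H)-1$ and is $(br(H)-2)$-connected. If $K$ is a proper subgroup of $H$, then $r(K)>r(H)$, as one sees by taking $J=K$.

Put $X=S(V)*Y$ and $T=S(W)*Y$. All isotropy groups of $X$ lie in $\mathcal F$. We construct a $G$-map $X\to T$.

Write $\widetilde T$ for the unreduced suspension, with cone points $0$ and $\infty$, based at $\infty$. Let $\Pi$ be the $G$-space of paths from $0$ to $\infty$ in $Q_G\widetilde T=\Omega_G^\infty\Sigma_G^\infty\widetilde T$. The meridians define $j:T\to\Pi$.

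Since $a_W$ factors through $a_V$, the stable map $S^0\to\widetilde T=S^W\wedge\widetilde Y$ factors through $S^0\to\widetilde X=S^V\wedge\widetilde Y$. Its composite with $X_+\to S^0$ is therefore null. A nullhomotopy is a $G$-map $X\to\Pi$.

Fix $H\in\mathcal F$. A choice of basepoint in $T^H$ identifies $j$, up to $H$-homotopy, with the stabilization map $T\to Q_HT$. The tom Dieck splitting gives
$$\pi_i\bigl((Q_HT)^H\bigr)=\bigoplus_{(K)\le H}\pi_i^s\bigl(E(N_HK/K)_+\wedge_{N_HK/K}T^K\bigr).$$
The summands with $K\ne H$ vanish for $i\le br(H)+b-2$. By Freudenthal's theorem, $\pi_i(T^H)\to\pi_i^s(T^H)$ is an isomorphism for $i\le2br(H)-4$. Thus $j^H$ is an isomorphism on $\pi_i$ for
$$i\le br(H)+b-4=br(H)+\dim_{\mathbb R}V.$$
This bound exceeds $\dim X^H$. So $X\to\Pi$ lifts through $j$ up to homotopy, cell by cell.

We now have a $G$-map $S(V)*Y\to S(W)*Y$. Applying it to one copy of $S(V)$ at a time gives
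$$S(tV)\subseteq S(tV)*Y\to S(tW)*Y\to S((t+c)W).\qquad∎$$

**Proof of Theorem A.** Necessity was proved in Section 2. Assume (D). Proposition 5.2 gives $m_0,n_0$ with $n_0/m_0\le1+\epsilon/2$ and $\gamma_{m_0,n_0}=0$. Proposition 6.1 gives $G$-maps $S(tm_0V)\to S((t+c)n_0W)$ for all $t$. Taking $t=\lceil m/m_0\rceil$ gives the required maps for large $m$.

In the limit formula, the lower bound is (2.1). The upper bound follows by applying the first assertion to $(aV,bW)$. ∎

## 7. Proof of Theorem B

Let $\bar\rho$ be the reduced complex regular representation. It has nonzero fixed vectors for every proper subgroup. So if $W\supseteq\bar\rho$, then $d_W(K,g)=0$ unless $\langle K,g\rangle=G$. For such $W$, condition (D) only needs checking when $K$ is normal and $g$ generates $G/K$.

**Groups that are not abelian $p$-groups.** Such a group has an irreducible representation $U$ that either has dimension greater than $1$, or is a character whose order is divisible by two primes. For $(K,g)$ as above, $d_U(K,g)$ is either $1$ or $1-\zeta$, where $\zeta$ is a root of unity whose order is divisible by two primes. In both cases it is a unit. So $(tU,\bar\rho)$ satisfies (D) for every $t$. Theorem A gives $a_G\le\dim\bar\rho/(t\dim U)$, and hence $a_G=0$.

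**Abelian $p$-groups.** Let $Z$ run over the maximal cyclic subgroups of $\widehat G$. For $\chi\ne1$, put
$$c(\chi)=\sum_{Z\ni\chi}\frac{|Z|}{\operatorname{ord}\chi}\ge1,\qquad\kappa=\max_{\chi\ne1}c(\chi).$$
If $\chi^p\ne1$, then $c(\chi^p)\ge c(\chi)$. So $\kappa=c(\psi)$ for some $\psi$ of order $p$. We show that $a_G=1/\kappa$.

Let $K_Z$ be the common kernel of $Z$, and let $g_Z$ generate $G/K_Z$. If $V^G=0$, then (3.3) gives
$$\sum_Z\varphi(|Z|)\,\nu_p\bigl(d_V(K_Z,g_Z)\bigr)=\sum_{\chi\subseteq V}c(\chi),$$
where characters are counted with multiplicity. By (2.1), a $G$-map $S(V)\to S(W)$ with $W^G=0$ therefore forces
$$\dim V\le\sum_{\chi\subseteq V}c(\chi)\le\sum_{\chi\subseteq W}c(\chi)\le\kappa\dim W.$$
Hence $a_G\ge1/\kappa$.

Conversely, choose a generator $\chi_Z$ of each $Z$, and put
$$U=\bigoplus_{Z\ni\psi}\frac{|Z|}p\,\chi_Z,\qquad\text{so that }\dim U=\kappa.$$
Let $g$ generate $G/K$. By maximality of the $Z$, we have $U^K=0$ unless $K=K_Z$ for some $Z\ni\psi$. In that case $d_U(K,g)=(1-\chi_Z(g))^{|Z|/p}$, which is a unit times $1-\psi(g)$. So $(tU,\,t\psi\oplus\bar\rho)$ satisfies (D) for every $t$. Letting $t\to\infty$ in Theorem A gives $a_G\le1/\kappa$.

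It remains to compute $\kappa$. Let $\psi$ be any character of order $p$. A character generates a maximal cyclic subgroup exactly when it is not a $p$-th power. Each $Z\ni\psi$ has $|Z|/p$ generators $\chi$ with $\chi^{|Z|/p}=\psi$. So $c(\psi)$ counts the characters $\chi$ that are not $p$-th powers and satisfy $\chi^{p^j}=\psi$ for some $j\geq0$.

Let $h$ be maximal such that $\psi$ is a $p^h$-th power, and let $N_j=\#\{g:g^{p^j}=1\}$. For $0\le j\le h$, the equation $\chi^{p^j}=\psi$ has $N_j$ solutions. Of these, $N_{j+1}/p^r$ are $p$-th powers if $j<h$, and none is if $j=h$. Hence
$$c(\psi)=1+(1-p^{-r})\sum_{j=1}^hN_j.$$
The largest possible $h$ is $k-1$. ∎

## 8. Lens spaces

Let $p$ be odd, $k\ge2$ and $G=C_{p^k}$. The use of Adams filtration to kill Euler classes on lens spaces goes back to Stolz and Meyer. The Bockstein argument at the end of Step 1 below gives the sharp range for $k=2$.

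**Proposition 8.1.** *If $m\le pn-(p-1)(k-1)-1$, there is a $G$-map $S(mL)\to S(nL^p)$.*

*Proof.* If $m\le n$, use a join of $p$-th power maps. Assume $m>n$, and put $s=n-k+1$ and $q=2(p-1)$. The hypothesis reads $m-n\le(p-1)s-1$. In particular $s\ge1$ and $n\ge2$.

*Step 1: the stable Euler class vanishes.*

Let $B=L^m(p^k)$, and let $X=B^{-nL^p}$ be the Thom spectrum. Then
$$\dim X=2m-1-2n\le qs-3,\qquad H^0(X;\mathbb Z_p)\cong H^{2n}(B;\mathbb Z_p)\cong\mathbb Z/p^k.$$
Since $G$ acts freely on $S(mL)$, the class $\gamma(mL,nL^p)$ corresponds to the ordinary stable map
$$\gamma:\ X=B^{-nL^p}\to B^{-(n-1)L^p}\to\cdots\to B_+\to\mathbb S.$$
It vanishes on the covering sphere, so it vanishes after inverting $p$, by transfer. It therefore suffices to work $p$-adically. Each of the first $n$ maps induces multiplication by $c_1(L^p)=0$ in mod $p$ cohomology. So $\gamma$ has Adams filtration at least $n$.

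Let $\cdots\to\mathbb S_1\to\mathbb S_0=\mathbb S_p^\wedge$ be the minimal mod $p$ Adams resolution. The vanishing line for the Steenrod algebra [R, Theorem 3.4.5] states that
$$\operatorname{Ext}^{j,i+j}(\mathbb F_p,\mathbb F_p)=0\quad\text{for }0<i<qj-2.$$
Hence $\mathbb S_j$ is connective, with $\pi_i\mathbb S_j=0$ for $0<i\le qj-3$. The tower in stem zero gives $\pi_0\mathbb S_j=p^j\mathbb Z_p$. Therefore the truncation $\mathbb S_s\to H\mathbb Z_p$ induces an injection
$$[X,\mathbb S_s]\hookrightarrow H^0(X;\mathbb Z_p).\tag{8.1}$$

Lift $\gamma$ to $\mathbb S_n$, and let $\gamma_s\in[X,\mathbb S_s]$ be the image of this lift. Its image under (8.1) is divisible by $p^{n-s}=p^{k-1}$, so it is killed by $p$. It is therefore the Bockstein of some $u\in H^{-1}(X;\mathbb F_p)$.

Let $J$ be the cofibre of $\mathbb S_s\to\mathbb S_{s-1}$. Truncation gives a map of cofibre sequences
$$\begin{array}{ccccc}\Sigma^{-1}J&\longrightarrow&\mathbb S_s&\longrightarrow&\mathbb S_{s-1}\\ \downarrow&&\downarrow&&\downarrow\\ \Sigma^{-1}H\mathbb F_p&\longrightarrow&H\mathbb Z_p&\xrightarrow{\ p\ }&H\mathbb Z_p.\end{array}$$
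The spectrum $J$ is a wedge of suspensions of $H\mathbb F_p$, and $J\to H\mathbb F_p$ is an isomorphism on $\pi_0$. So this map has a section, and $u$ lifts to $\Sigma^{-1}J$. By (8.1), the image of this lift in $[X,\mathbb S_s]$ is $\gamma_s$. Hence $\gamma_s$ dies in $\mathbb S_{s-1}$, and $\gamma=0$.

*Step 2: destabilization.*

Let $T=S(nL^p)$. Let $\Pi$ be the space of paths from $0$ to $\infty$ in $Q(S^{nL^p})$, where $Q$ is the ordinary functor $\Omega^\infty\Sigma^\infty$. Step 1 gives a $G$-map $S(mL)\to\Pi$. Nonequivariantly, the meridian map $T\to\Pi$ is $S^{2n-1}\to QS^{2n-1}$. By Serre's theorems on odd spheres and the double suspension, the $G$-modules $\pi_i(\Pi,T)$ are finite of order prime to $p$ for $i<2pn-2$. This range includes all $i\le2m-1$.

The obstructions to lifting to $T$ lie in $H^i(B;\pi_i(\Pi,T))$. For $0<i<2m-1$ this group is $H^i(G;\pi_i(\Pi,T))=0$. Only an obstruction in $H^{2m-1}(B;\pi)$ remains, where $\pi=\pi_{2m-1}(\Pi,T)$. By transfer, this group injects into $H^{2m-1}(S(mL);\pi)$.

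Choose $d\equiv1\pmod{p^k}$ divisible by $|\pi|$. The join of $z\mapsto z^d$ on $S(L)$ with the identity is a $G$-self-map of $S(mL)$ of degree $d$. Precomposing with it kills the last obstruction. The composite therefore lifts to a $G$-map $S(mL)\to T$. ∎

**Proof of Theorem C.** *Lower bounds.* Put $a=p^{k-1}$, and suppose there is a $G$-map $S(mL)\to S(nL^a)$. If $n\ge m$, then $n\ge\lceil m/a\rceil+1$, since $m\ge2$.

If $n<m$, Lemma 2.1 gives $f\in\mathbb Z[z]$ with $f(1)=0$ and
$$(1-z^a)^n=f(z)(1-z)^m\quad\text{whenever }z^{p^k}=1.$$
So $f$ vanishes at every $a$-th root of unity, and $1-z^a$ divides $f$. At a primitive $p^k$-th root of unity $\zeta$, the number $1-\zeta^a$ is a unit times $(1-\zeta)^a$. Comparing valuations gives $an\ge a+m$, that is, $n\ge\lceil m/a\rceil+1$.

*Part 1.* For $k=2$, Proposition 8.1 gives a map whenever $m\le p(n-1)$. This matches the lower bound.

*Part 2.* Let $n=\lceil m/p^{k-1}\rceil+2$ and $m_j=p^{j-1}(n-2)+j+1$. Then $m_1=n$ and $m_k\ge m$. For $2\le j\le k$,
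$$pm_{j-1}-(p-1)(j-1)-1=m_j+p-3\ge m_j.$$
So Proposition 8.1 gives $C_{p^j}$-maps $S(m_jL)\to S(m_{j-1}L^p)$. Inflating them to $C_{p^k}$ and composing gives the upper bound.

*Part 3.* For $i\ge1$,
$$pn_{i-1}-(p-1)i-1=p^i+i+2p-1\ge n_i+1.$$
So there is a $C_{p^{i+1}}$-map $S((n_i+1)L)\to S(n_{i-1}L^p)$. Its restriction to $S(n_iL)$ is nonequivariantly nullhomotopic, because it factors through a sphere of higher dimension. On orbit spaces this restriction gives a map $L^{n_i}(p^{i+1})\to L^{n_{i-1}}(p^i)$. That map induces the quotient homomorphism $C_{p^{i+1}}\to C_{p^i}$ on fundamental groups. ∎

## References

* [B1] T. Bartsch, *On the genus of representation spheres*, Comment. Math. Helv. 65 (1990).
* [B2] T. Bartsch, *On the existence of Borsuk–Ulam theorems*, Topology 31 (1992).
* [BMS] Z. Błaszczyk, W. Marzantowicz, M. Singh, *Equivariant maps between representation spheres*, arXiv:1704.01656.
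* [C] M. C. Crabb, *A Borsuk–Ulam theorem for cyclic $p$-groups*, arXiv:2211.08087.
* [Dr] A. N. Dranishnikov, *On some problems related to the Hilbert–Smith conjecture*, Sb. Math. 207 (2016); arXiv:1504.07277.
* [H] P. Huang, *The equivariant $K(1)$-local sphere at odd primes*, arXiv:2609.17277.
* [KW] J. R. Klein, B. Williams, *Homotopical intersection theory, II: equivariance*, Math. Z. 264 (2010).
* [L] P. S. Landweber, *Coherence, flatness and cobordism of classifying spaces*, Proc. Advanced Study Institute on Algebraic Topology, Aarhus, 1970.
* [LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, 1986.
* [Ma] A. Mathew, *Examples of descent up to nilpotence*, in *Geometric and Topological Aspects of the Representation Theory of Finite Groups*, Springer, 2018; numbering as in arXiv:1701.01528.
* [MNN] A. Mathew, N. Naumann, J. Noel, *Derived induction and restriction theory*, Geom. Topol. 23 (2019).
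* [Me] D. M. Meyer, *$\mathbb Z/p$-equivariant maps between lens spaces and spheres*, Math. Ann. 312 (1998).
* [N1] I. Nagasaki, *Elementary abelian $p$-groups are the only finite groups with the Borsuk–Ulam property*, J. Fixed Point Theory Appl. 23 (2021).
* [N2] I. Nagasaki, *The existence of $S^1\times C_p$-maps between representation spheres and its applications*, arXiv:2410.07570.
* [R] D. C. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, 2nd ed., AMS Chelsea.
* [St] S. Stolz, *The level of real projective spaces*, Comment. Math. Helv. 64 (1989).
* [V] J. W. Vick, *An application of K-theory to equivariant maps*, Bull. Amer. Math. Soc. 75 (1969).
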